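\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\SL}{\widetilde{SL}(2,\mathbb{R})}

\begin{document}

\title[Locally homogeneous Lorentzian Ricci solitons]{The classification of three-dimensional locally homogeneous Lorentzian Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify three-dimensional locally homogeneous Lorentzian Ricci solitons, with no assumption on the soliton vector field or on completeness. They form nine explicit families and are characterized by three scalar curvature identities. We also determine the geodesically complete ones and, up to finite covers, the compact non-Einstein ones.
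\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Riemannian manifold $(M,g)$ is called a \emph{Ricci soliton} when there are a smooth vector field $X$ and a real constant $\lambda$ solving
\begin{equation}\label{soliton}
\Lie_Xg+Ric=\lambda g .
\end{equation}
According as $\lambda$ is positive, zero or negative, the soliton is \emph{shrinking}, \emph{steady} or \emph{expanding}. These are the metrics that evolve self-similarly under the Ricci flow. We write $Q$ for the Ricci operator and $\tau=\tr Q$ for the scalar curvature. All manifolds are connected.

A left-invariant metric is an \emph{algebraic} soliton if $Q-\lambda\Id$ is a derivation of the Lie algebra \cite{La1}. With the corresponding notion for homogeneous spaces, every homogeneous Riemannian soliton is algebraic \cite{Ja}. This fails in Lorentzian signature, where the known three-dimensional results restrict either the vector field or the metric. Brozos-V\'azquez, Calvaruso, Garc\'{\i}a-R\'{\i}o and Gavino-Fern\'andez \cite{BCGG} treated the symmetric spaces and classified the solitons on Lie groups for which $X$ is left-invariant. Onda \cite{On} found solitons outside their list. Algebraic solitons were classified by Batat and Onda \cite{BO}, with missing cases supplied in \cite{BCG,GRV}. Gradient solitons were described in \cite{BGGG}, and plane waves in \cite{BBGG}. Recently Calvaruso, Pellegrino and Zaeim \cite{CPZ} set the goal of classifying all Ricci solitons on three-dimensional Lorentzian Lie groups, and solved \eqref{soliton} for one family of metrics on $\SL$.

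We give the full classification, for all locally homogeneous metrics. In the statement, the metrics iii)--viii) are defined on $\R^3$, $\ve=\pm1$, and $(\ve_1,\ve_2,\ve_3)$ is a permutation of $(1,1,-1)$. A \emph{null basis} is a basis $\{e_1,e_2,e_3\}$ whose only non-zero products are $g(e_1,e_3)=g(e_2,e_2)=1$.

\begin{theorem}\label{th:1}
A simply connected, locally homogeneous Lorentzian three-manifold is a Ricci soliton if and only if it is locally isometric to one of the following:
\begin{enumerate}
\item[i)] a space of constant curvature $\kappa$, with $\lambda=2\kappa$ (any $\lambda$ if $\kappa=0$);
\item[ii)] a Lorentzian product of a line and a surface of constant curvature $\kappa\neq0$, with $\lambda=\kappa$;
\item[iii)] a plane wave
\[
2\,du\,dv+dx^2+(2av+bx^2)\,du^2,
\]
where either $a=0$, $b=\pm1$ or $a=1$, $b\neq0$, with any $\lambda$;
\item[iv)] a Heisenberg metric
\[
\ve_1dx^2+\ve_2dy^2+\ve_3(dz+cx\,dy)^2,
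\]
where $c>0$, with $\lambda=\frac32c^2$;
\item[v)] a metric
\[
\ve_1e^{2pt}dx^2+\ve_2e^{2qt}dy^2+\ve_3dt^2,
\]
where $pq(p-q)\neq0$, with $\lambda=-\ve_3(p^2+q^2)$;
\item[vi)] a metric
\[
\re\big(e^{2\zeta t}dz^2\big)+dt^2,\qquad z=x+iy,
\]
where $\re\zeta\geq0$ and $\im\zeta>0$, with $\lambda=-2\re(\zeta^2)$;
\item[vii)] a metric
\[
dt^2+e^{2pt}\big(2\,du\,dv+F(t)\,du^2\big),\qquad F(t)=\ve\int_0^te^{qr}dr,
\]
where $2p+q\neq0$, $p\geq0$, and $q<0$ if $p=0$, with $\lambda=-2p^2$;
\item[viii)] a metric
\[
2\,du\,\big(dv+(av+bx)\,du\big)+(dx+cv\,du)^2,
\]
where $a\geq0$, $b=\pm1$ and $c>0$, with $\lambda=\frac32c^2$;
\item[ix)] the left-invariant metric on $\SL$ having a null basis such that
\[
[e_1,e_2]=\alpha e_1,\qquad [e_2,e_3]=\alpha e_3+e_2,\qquad [e_3,e_1]=\alpha e_2+e_1,
\]
where $\alpha>0$, with $\lambda=-\frac12\alpha^2$.
\end{enumerate}
No other values of $\lambda$ occur, and metrics in different families are not locally isometric.
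\end{theorem}

We exhibit a soliton field in every case. All others with the same $\lambda$ differ from it by Killing fields.

Many of these examples are known. Families i)--iii) are covered by \cite{BCGG,BBGG}. Families iv)--vi), and vii) with $q=0$, are algebraic. Family ix), and vii) with $p=0$ or $q=2p$, are left-invariant solitons from \cite{BCGG}, and the case $q=2p$ is the one studied in \cite{CPZ}. The other metrics in vii) are three-dimensional analogues of the Siklos solitons of \cite{Ca2}. We have not found these, or family viii), recorded as solitons. They are neither algebraic, nor left-invariant, nor gradient (Remark~\ref{r:new}). The main assertion of Theorem~\ref{th:1} is that the list is exhaustive.

The non-trivial solitons of \cite{BCGG} have a non-diagonalizable Ricci operator with a single eigenvalue. For arbitrary $X$, all four Segre types $\{11,1\}$, $\{1z\bar z\}$, $\{21\}$ and $\{3\}$ occur. There is still a characterization by curvature alone. Put $\Delta=\tr\nabla^2$ and
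\[
\mathcal E_\lambda=\Delta Q-4Q^2+(3\tau-2\lambda)Q+(2\tr Q^2-\tau^2)\Id .
\]

\begin{theorem}\label{th:2}
A simply connected, locally homogeneous Lorentzian three-manifold is a Ricci soliton if and only if, for some $\lambda\in\R$,
\begin{equation}\label{star}
\tr\mathcal E_\lambda=\tr(Q\,\mathcal E_\lambda)=\tr(Q^2\mathcal E_\lambda)=0 .
\end{equation}
This is always the case when $Q$ has a single eigenvalue.
\end{theorem}

The first of these equations is the familiar identity $\tr Q^2=\lambda\tau$. Since \eqref{star} does not involve $X$, it lets us avoid integrating \eqref{soliton}. We solve \eqref{star} on Lie groups in Section~\ref{s:lie} and finish the proofs of both theorems in Section~\ref{s:general}. The complete and the compact solitons are determined in Section~\ref{s:global} (Theorems~\ref{th:complete} and~\ref{th:compact}).

\section{Three-dimensional Lorentzian Lie groups}\label{s:lie}

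A three-dimensional real Lie algebra either is simple or has a two-dimensional abelian ideal. We first show that \eqref{star} is necessary, and then examine the two possibilities.

\subsection{A necessary condition}\label{ss:nec}

Let $g$ be locally homogeneous and fix $\lambda\in\R$. Put
\[
E=\lambda\Id-Q,\qquad g_r=g(e^{rE}\,\cdot\,,e^{rE}\,\cdot\,).
\]
In this section a dot denotes the derivative at $r=0$. Thus $\dot g=2(\lambda g-Ric)$. As $\tau$ is constant, $\dot g$ is divergence-free and has constant trace. The first variation of the Ricci tensor \cite[Theorem 1.174]{Be} therefore gives
\[
\dot Q=\Delta Q+2R[Q]-2\lambda Q,
\]
where $R[Q]$ is the action of the curvature tensor on $Q$, normalized by $R[\Id]=Q$. In dimension three, $R[Q]=\frac32\tau Q-2Q^2+(\tr Q^2-\frac12\tau^2)\Id$. Hence $\dot Q=\mathcal E_\lambda$.

If \eqref{soliton} holds, then $\dot g=2\Lie_Xg$ and so $\dot Q=2\Lie_XQ$. It follows that
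\[
(k+1)\tr(Q^k\mathcal E_\lambda)=2X(\tr Q^{k+1})=0 .
\]
Thus \emph{every locally homogeneous Ricci soliton satisfies \eqref{star}}.

By Newton's identities, \eqref{star} says that the characteristic polynomial $\chi$ of $Q$ satisfies $\dot\chi=0$. Suppose that its complex roots are differentiable functions $\rho_i(r)$. Then $\dot\chi/\chi=-\sum\dot\rho_i/(z-\rho_i)$, so \eqref{star} implies
\begin{equation}\label{groups}
\sum_{i:\ \rho_i(0)=\rho}\dot\rho_i=0\qquad\text{for each eigenvalue $\rho$ of $Q$}.
\end{equation}

For a left-invariant metric we use Lauret's device of varying the bracket in place of the metric \cite{La2}. The map $e^{rE}$ identifies the metric Lie algebra $(\mathfrak g,[\,,],g_r)$ with $(\mathfrak g,[\,,]_r,g)$, where
\begin{equation}\label{bracket}
[Y,Z]_r=e^{rE}[e^{-rE}Y,e^{-rE}Z].
\end{equation}

\subsection{Simple Lie groups}\label{ss:simple}

Orient $\mathfrak g$ and define $\times$ by $g(Y\times Z,U)=\operatorname{vol}(Y,Z,U)$. The unimodular brackets are those of the form $[Y,Z]=L(Y\times Z)$ with $L$ self-adjoint \cite{Ra}. Their Ricci operator is
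\begin{equation}\label{QL}
Q=-2\adj\big(\tfrac12(\tr L)\Id-L\big),
\end{equation}
where $\adj$ denotes the adjugate. For diagonalizable $L$ this is the formula in \cite[\S2.1.1]{BCGG}. It holds in general because both sides are polynomial in $L$, and the diagonalizable operators contain a non-empty open subset of the self-adjoint ones.

Let $l_1,l_2,l_3$ be the complex eigenvalues of $L$. For $\{i,j,k\}=\{1,2,3\}$ put $\mu_i=\frac12(l_j+l_k-l_i)$. Then
\begin{equation}\label{mu}
l_i=\mu_j+\mu_k,\qquad \rho_i=-2\mu_j\mu_k,\qquad \rho_i-\rho_j=-2\mu_k(l_i-l_j).
\end{equation}
The bracket \eqref{bracket} corresponds to $L_r=e^{-r\tr E}e^{rE}Le^{rE}$. Since $E$ is a polynomial in $L$, the eigenvalues of $L_r$ are
\begin{equation}\label{lr}
l_i(r)=l_i\,e^{r(\tau-\lambda-2\rho_i)} .
\end{equation}

Now let $\mathfrak g$ be simple, so that every $l_i$ is non-zero, and assume \eqref{star}.

\underline{First case: some $\mu_i$ vanishes.}
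Say $\mu_1=0$. Then $\rho_2=\rho_3=0$ and $\rho_1=-2l_2l_3\neq0$. From \eqref{lr} we get $\dot\mu_1=\rho_1l_1$. Therefore
\[
\dot\rho_2+\dot\rho_3=-2\dot\mu_1(\mu_2+\mu_3)=-2\rho_1l_1^2\neq0,
\]
which contradicts \eqref{groups}.

\underline{Second case: $\mu_1\mu_2\mu_3\neq0$.}
If $\rho_i=\rho_j$, then $l_i=l_j$ by \eqref{mu}, and so $\rho_i(r)=\rho_j(r)$ for all $r$. Hence \eqref{groups} gives $\dot\rho_i=0$ for every $i$. This means that $\dot\mu_j/\mu_j+\dot\mu_k/\mu_k=0$ whenever $j\neq k$, so all $\dot\mu_i$ and all $\dot l_i$ vanish. By \eqref{lr} the $\rho_i$ are equal, and by \eqref{mu} so are the $l_i$.

We conclude that $L=\alpha\Id+N$ with $\alpha\neq0$ and $N$ nilpotent. Reversing the orientation if necessary, we take $\alpha>0$. By \eqref{QL},
\begin{equation}\label{QN}
Q=-\tfrac12\alpha^2\Id-\alpha N-2N^2 .
\end{equation}
If $N=0$, the curvature is constant. Otherwise we put $N$ in normal form in a null basis. Changing the signs of all three vectors if necessary, we have $e_1\times e_2=e_1$, $e_2\times e_3=e_3$ and $e_3\times e_1=e_2$. The dual basis is denoted by $\{\theta^i\}$, so that $g=2\theta^1\theta^3+(\theta^2)^2$.

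\subsubsection{\underline{\emph{Segre type $\{21\}$}}}

Here $Ne_1=Ne_2=0$ and $Ne_3=\ve e_1$, so
\begin{equation}\label{II}
[e_1,e_2]=\alpha e_1,\qquad [e_2,e_3]=\alpha e_3+\ve e_1,\qquad [e_3,e_1]=\alpha e_2 .
\end{equation}
One finds $\Lie_{e_1}g=0$ and $\Lie_{e_2}g=-2\ve(\theta^3)^2$. By \eqref{QN}, the field $X=-\frac\alpha2e_2$ solves \eqref{soliton} with $\lambda=-\frac12\alpha^2$. The structure equations of \eqref{II} are satisfied by
\[
\theta^3=e^{\alpha t}du,\qquad \theta^2=-dt+\alpha v\,\theta^3,\qquad
\theta^1=dv+\alpha v\,dt+\Big(\frac{\ve}{2\alpha}-\frac{\alpha^2v^2}{2}\Big)\theta^3 .
\]
So, locally, $g=dt^2+e^{\alpha t}(2\,du\,dv+\frac\ve\alpha e^{\alpha t}du^2)$. After adding a multiple of $u$ to $v$, this is vii) with $q=2p=\alpha$.

\subsubsection{\underline{\emph{Segre type $\{3\}$}}}

Here $Ne_1=0$, $Ne_2=e_1$ and $Ne_3=e_2$, which gives ix). One finds $\Lie_{e_1}g=2(\theta^3)^2$ and $\Lie_{e_2}g=-2\theta^2\theta^3$. By \eqref{QN}, the field $X=e_1-\alpha e_2$ solves \eqref{soliton} with $\lambda=-\frac12\alpha^2$.

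In all three cases $[e_1,e_2]=\alpha e_1$, so $\mathfrak g=\mathfrak{sl}(2,\R)$. We have obtained the following.

\begin{theorem}\label{th:simple}
A left-invariant Lorentzian metric on a three-dimensional simple Lie group is a Ricci soliton if and only if $L$ has a single eigenvalue. In particular, no left-invariant Lorentzian metric on $SU(2)$ is a Ricci soliton.
\end{theorem}

\subsection{Solvable Lie groups}\label{ss:solv}

Let $\mathfrak a$ be a two-dimensional abelian ideal of $\mathfrak g$.

\subsubsection{\underline{\emph{Non-degenerate ideal}}}

Let $e_3$ be a unit normal to $\mathfrak a$, let $\ve_3=g(e_3,e_3)$, and put $A=\ad_{e_3}|_{\mathfrak a}$. The simply connected group is $\mathfrak a\times\R$ with the metric
\begin{equation}\label{gA}
g=\langle e^{-tA}d\xi,e^{-tA}d\xi\rangle+\ve_3dt^2,\qquad \xi\in\mathfrak a .
\end{equation}
Write $A=s\Id+S+W$, with $S$ self-adjoint and trace-free and $W$ skew-adjoint. Since $\dim\mathfrak a=2$, we have
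\[
S^2=\sigma\Id,\qquad W^2=\omega\Id,\qquad SW=-WS
\]
for some $\sigma,\omega\in\R$, and $\omega=0$ only if $W=0$. The usual formula for the Ricci operator of a semidirect product reads
\begin{equation}\label{QA}
\begin{aligned}
Q|_{\mathfrak a}&=\tfrac{\ve_3}{2}\big([A,A^*]-(\tr A)(A+A^*)\big)=-2\ve_3\big(s^2\Id+sS-WS\big),\\
Qe_3&=-\tfrac{\ve_3}{4}\tr\big((A+A^*)^2\big)\,e_3=-2\ve_3(s^2+\sigma)e_3 .
\end{aligned}
\end{equation}
Put $n=s^2$, $d=\det A=n-\sigma-\omega$ and $m=\sigma(\sigma+d)$. Then $(sS-WS)^2=m\Id$, so the characteristic polynomial of $-\frac{\ve_3}{2}Q$ is
\begin{equation}\label{char}
(z-n-\sigma)\big((z-n)^2-m\big).
\end{equation}

Define $\nu$ by $Ee_3=\nu e_3$. The bracket \eqref{bracket} is of the same kind, with $A$ replaced by $e^{-r\nu}e^{rE}Ae^{-rE}$. Its trace and determinant are multiplied by $e^{-r\nu}$ and $e^{-2r\nu}$, and its skew-adjoint part satisfies
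\[
\dot W=[E,S]-\nu W=-(\nu+4\ve_3\sigma)W .
\]
Using $\sigma=n-d-\omega$, we obtain
\begin{equation}\label{var}
\dot n=-2\nu n,\qquad \dot d=-2\nu d,\qquad \dot\sigma=-2\nu\sigma+8\ve_3\sigma\omega .
\end{equation}

Assume \eqref{star} and $\sigma\omega\neq0$. If $d\neq0$, the two monic factors in \eqref{char} are coprime, so each has zero derivative. Then $\dot n=\dot\sigma=\dot m=0$, whence $\dot d=0$ and $\nu=0$. This contradicts the last equation in \eqref{var}.

Therefore $d=0$, and this persists for all $r$. The roots of \eqref{char} are then $n+\sigma$, $n+\sigma$ and $n-\sigma$, and \eqref{groups} gives $\dot n=\dot\sigma=0$. By \eqref{var}, $\nu\neq0$ and $n=0$.

Thus \emph{\eqref{star} forces either $\sigma\omega=0$ or $A^2=0$}. If $S=0$, the curvature is constant by \eqref{QA}. Three cases remain.

\underline{First case: $A^2=0\neq A$.}
The Lie algebra is Heisenberg, so its operator $L$ has rank one. If $L$ is nilpotent, $g$ is flat by \eqref{QL}. Otherwise $L=\diag(0,0,\pm c)$ in an orthonormal basis, and $g$ is the metric iv). Then $Q=\frac{c^2}2\diag(1,1,-1)$, and \eqref{soliton} holds with $\lambda=\frac32c^2$ and
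\[
X=\tfrac{c^2}{2}(x\partial_x+y\partial_y+2z\partial_z).
\]

\underline{Second case: $W=0$ and $\sigma\neq0$.}
Now $A$ is self-adjoint, with distinct eigenvalues $-p$ and $-q$. If they are real, \eqref{gA} is the metric v), or a product ii) when $pq=0$. If they are not real, we get vi) with $(p,q)=(\zeta,\bar\zeta)$. The changes $t\mapsto-t$ and $z\mapsto\bar z$ normalize $\zeta$. In both situations
\begin{equation}\label{Qv}
Q=-\ve_3\diag\big(p(p+q),\,q(p+q),\,p^2+q^2\big)
\end{equation}
over $\mathbb C$. Equation \eqref{soliton} holds with $\lambda=-\ve_3(p^2+q^2)$ and, respectively, the real fields
\[
X=\tfrac{\ve_3}{2}(p-q)(qx\partial_x-py\partial_y),\qquad
X=\tfrac12(\zeta-\bar\zeta)(\bar\zeta z\partial_z-\zeta\bar z\partial_{\bar z}).
\]

\underline{Third case: $\sigma=0$ and $S\neq0$.}
The kernel of $S$ equals its image and is a null line. Hence $\mathfrak a$ is Lorentzian, $\ve_3=1$, and $W$ preserves this line. We can choose linear coordinates on $\mathfrak a$ in which the inner product is $2\,du\,dv$ and
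\[
A\partial_u=-(p+\tfrac q2)\partial_u-\tfrac\ve2\partial_v,\qquad A\partial_v=-(p-\tfrac q2)\partial_v .
\]
Then \eqref{gA} takes the form vii), and \eqref{QA} becomes
\begin{equation}\label{Qvii}
Ric=-2p^2g-\tfrac\ve2(2p+q)\,\eta\otimes\eta,\qquad \eta=e^{(p+q/2)t}du .
\end{equation}
The curvature is constant if $2p+q=0$. The change $t\mapsto -t$ reverses the signs of $p$, $q$ and $\ve$, which gives the normalization in Theorem~\ref{th:1}. The field $Y=\partial_t-p(u\partial_u+v\partial_v)$ satisfies $\Lie_Yg=\ve\,\eta\otimes\eta$. So $X=\frac12(2p+q)Y$ solves \eqref{soliton} with $\lambda=-2p^2$.

\subsubsection{\underline{\emph{Degenerate ideal}}}

Choose a null basis with $\mathfrak a=\operatorname{span}\{e_1,e_2\}$, and write
\begin{equation}\label{deg}
[e_1,e_2]=0,\qquad [e_3,e_1]=ae_1+ce_2,\qquad [e_3,e_2]=be_1+\delta e_2 .
\end{equation}
The simply connected group is $\R^3$, with $g=2\theta^1\theta^3+(\theta^2)^2$ and
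\[
\theta^1=dv+(av+bx)\,du,\qquad \theta^2=dx+(cv+\delta x)\,du,\qquad \theta^3=du .
\]
The Koszul formula gives
\begin{equation}\label{conn}
\begin{array}{lll}
\nabla_{e_1}e_1=0,&\nabla_{e_1}e_2=\frac c2e_1,&\nabla_{e_1}e_3=-\frac c2e_2,\\[3pt]
\nabla_{e_2}e_1=\frac c2e_1,&\nabla_{e_2}e_2=\delta e_1,&\nabla_{e_2}e_3=-\delta e_2-\frac c2e_3,\\[3pt]
\nabla_{e_3}e_1=ae_1+\frac c2e_2,\ &\nabla_{e_3}e_2=be_1-\frac c2e_3,\ &\nabla_{e_3}e_3=-be_2-ae_3,
\end{array}
\end{equation}
and therefore
\begin{equation}\label{Qdeg}
Ric=c^2\theta^1\theta^3-\tfrac12c^2(\theta^2)^2+2c\delta\,\theta^2\theta^3+(a\delta-\delta^2-bc)(\theta^3)^2 .
\end{equation}

\underline{First case: $c=0$.}
With $w=v+\frac12\delta x^2$ and $\beta=\delta^2-a\delta$, we have
\[
g=2\,du\,dw+dx^2+(2aw+2bx+\beta x^2)\,du^2 .
\]
This is flat if $\beta=0$. Otherwise a translation in $x$ removes the linear term, and adding a function of $u$ to $w$ removes the resulting constant. After rescaling $u$ and $w$ we obtain iii). These plane waves are solitons; their vector fields are given in \eqref{Xpw} below.

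\underline{Second case: $c\neq0$.}
Replace $e_2$ by $e_2-\frac\delta ce_1$, and correct $e_3$ by an element of $\mathfrak a$ so that the basis remains null. This makes $\delta=0$. For $Y=x\partial_x+v\partial_v$ we then have
\[
\Lie_Yg=2\theta^1\theta^3+2(\theta^2)^2,\qquad \Lie_{\partial_x}g=2b(\theta^3)^2 .
\]
By \eqref{Qdeg}, \emph{every such metric is a shrinking Ricci soliton}, with
\begin{equation}\label{Xviii}
X=c^2(x\partial_x+v\partial_v)+\tfrac c2\,\partial_x,\qquad \lambda=\tfrac32c^2 .
\end{equation}
If $b=0$, the substitution $V=e^{au}v$, $dU=e^{-au}du$ gives $g=2\,dU\,dV+(dx+cV\,dU)^2$, which is a Heisenberg metric iv). If $b\neq0$, we obtain viii). To normalize its parameters, note that $e_2\mapsto-e_2$ reverses the signs of $b$ and $c$, while $(e_1,e_3)\mapsto(e_1/k,ke_3)$ sends $(a,b,c)$ to $(ka,k^2b,c)$.

In the non-degenerate case, $\sigma\omega=0$ holds exactly when $A$ commutes with $A^*$ or has a null eigenvector. So the outcome of this subsection can be stated as follows.

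\begin{theorem}\label{th:solv}
Let $G$ be a simply connected solvable Lie group of dimension three, and let $\mathfrak a$ be a two-dimensional abelian ideal of its Lie algebra. A left-invariant Lorentzian metric on $G$ is a Ricci soliton if and only if one of the following holds:
\begin{itemize}
\item[a)] $\mathfrak a$ is degenerate;
\item[b)] $\mathfrak a$ is non-degenerate, and $A$ is nilpotent, commutes with $A^*$, or has a null eigenvector.
\end{itemize}
\end{theorem}

\section{Three-dimensional locally homogeneous manifolds}\label{s:general}

\subsection{Existence of solitons}

We use the following result of Allout, Belkacem and Zeghib \cite[\S\S1.1, 1.2 and 2.2]{ABZ}, which removes the completeness hypothesis from a theorem of Calvaruso \cite{Ca1}. \emph{A locally homogeneous Lorentzian three-manifold is locally isometric to a Lie group with a left-invariant metric, to a symmetric space, or to a plane wave}
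\[
2\,dU\,dV+dx^2+bx^2U^{-2}dU^2,\qquad U>0 .
\]
The substitution $U=e^{-u}$, $V=-e^uv$ turns the last metric into iii) with $a=1$. The symmetric spaces are i), ii), and iii) with $a=0$ \cite{Ca1}.

All of these spaces are solitons. In i) take $X=0$, or $\frac\lambda2$ times the position field in the flat case. In ii) take $X=\frac\kappa2t\partial_t$, where $t$ is the coordinate on the line. In iii) one has
\begin{equation}\label{Qpw}
Ric=-b\,du^2,\qquad \nabla du=a\,du\otimes du .
\end{equation}
Moreover $\Lie_{x\partial_x+2v\partial_v}g=2g$ and $\Lie_{f(u)\partial_v}g=2(f'+af)\,du^2$. So for every $\lambda$ a solution of \eqref{soliton} is
\begin{equation}\label{Xpw}
X=\tfrac\lambda2(x\partial_x+2v\partial_v)+f(u)\partial_v,\qquad 2(f'+af)=b .
\end{equation}

Let $M$ be simply connected and locally homogeneous. If $M$ is a soliton, it satisfies \eqref{star} by \S\ref{ss:nec}. If it satisfies \eqref{star}, the result just quoted and Section~\ref{s:lie} show that it is locally isometric to one of i)--ix).

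Suppose finally that $M$ is locally isometric to one of i)--ix). Then \eqref{soliton}, with the stated $\lambda$, has a solution near every point, and two local solutions differ by a Killing field. Germs of Killing fields extend uniquely along paths in $M$ (\cite{No}; see also \cite[\S2.2]{ABZ}). The same is therefore true of germs of solutions, and simple connectivity gives a global solution. This proves the equivalences in Theorems~\ref{th:1} and~\ref{th:2}.

For the last statement of Theorem~\ref{th:2}, only Lie groups need to be considered. Let $Q$ have a single eigenvalue. On a simple group no $\mu_i$ vanishes, since otherwise exactly one $\rho_i$ would be non-zero. Then $L$ has a single eigenvalue by \eqref{mu}, and Theorem~\ref{th:simple} applies. On a solvable group with $\mathfrak a$ non-degenerate, \eqref{char} gives $\sigma=0$. Hence Theorem~\ref{th:solv} covers all the solvable cases.

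\subsection{Isometry classes and soliton constants}\label{ss:iso}

Call a tensor field \emph{natural} if all local isometries preserve it up to sign. Family i) consists of the Einstein metrics, and the other families are separated as follows.

\smallskip
\emph{Families ii), iv), v) and vi).} These are the remaining ones in which $Q$ is diagonalizable over $\mathbb C$. In ii) and iv) there is a non-zero double eigenvalue, and the third eigenvalue vanishes only in ii). In v) and vi) there is no non-zero double eigenvalue, and $\partial_t$ belongs to a simple eigenvalue, so $dt$ is natural. This eigenvalue is the soliton constant, shown below to be unique. The numbers $p,q$, or $\zeta,\bar\zeta$, are the eigenvalues of $\nabla\partial_t$ on $\partial_t^\perp$. They are real only in v).

\smallskip
\emph{Family viii).} Here $Q$ has Segre type $\{21\}$ and two distinct eigenvalues. Its eigenlines are spanned by $e_1$ and $e_2$, and $|Ric(e_3,e_3)|=c$. Hence the frame $\{e_i\}$ is natural.

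\smallskip
\emph{Family ix).} Here $Q$ has Segre type $\{3\}$. The only linear isometries commuting with it are $\pm\Id$, so the frame is again natural.

\smallskip
\emph{Families iii) and vii).} Here $Q$ has Segre type $\{21\}$ and a single eigenvalue. By \eqref{Qpw} and \eqref{Qvii}, the forms $du$ and $\eta$, respectively, are natural. In vii) we have $\nabla du=-p(dt\otimes du+du\otimes dt)$, and so
\begin{equation}\label{deta}
\nabla\eta=\tfrac q2\,dt\otimes\eta-p\,\eta\otimes dt .
\end{equation}
This is not a multiple of $\eta\otimes\eta$, which distinguishes vii) from iii). If $q\neq2p$, the symmetric part of \eqref{deta} shows that local isometries preserve $dt$, including its sign. The forms $\eta$ and $dt$ then determine a natural left-invariant null frame.

\smallskip
It remains to discuss $\lambda$. Two solutions of \eqref{soliton} with different constants differ by a field $Y$ with $\Lie_Yg=\mu g$ and $\mu\neq0$. Then $0=Y(\tr Q^k)=-k\mu\tr Q^k$ for all $k\geq1$, so $Q$ is nilpotent. Apart from flat metrics and iii), this happens only in vii) with $p=0$. There $\nabla Ric=q\,dt\otimes Ric$. Since $Y$ preserves $\nabla$ and $Ric$, it preserves the unit form $dt$, which forces $\mu=0$. The proof of Theorem~\ref{th:1} is complete.

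\begin{remark}\label{r:new}\rm
The solitons viii), and vii) with $pq(q-2p)\neq0$, are not gradient, not algebraic, and admit no left-invariant soliton field.

A gradient soliton with constant $\tau$ has $QX=0$, whereas here $Q$ is invertible and $g$ is not Einstein. Both families have a natural frame, so the Lie group structure is locally unique, and the other two claims can be checked on it.

In viii), $E$ acts on $e_1$, $e_2$ and $\mathfrak g/\mathfrak a$ by $c^2$, $2c^2$ and $c^2$. As $[e_3,e_2]=be_1\neq0$, it is not a derivation. Also $(\Lie_Yg)(e_2,e_2)=0\neq2c^2$ for every left-invariant $Y$.

In vii), $Ee_3=0$ and $E|_{\mathfrak a}$ is a non-zero multiple of $S$, which does not commute with $A$ because $q\neq0$. For left-invariant $Y$, the restriction of $\Lie_Yg$ to $\mathfrak a$ corresponds to a multiple of $S-p\Id$, so it cannot equal $E|_{\mathfrak a}$.
\end{remark}

\begin{remark}\rm
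Theorem~\ref{th:1} fails if local homogeneity is weakened to curvature homogeneity. In viii) take $a=0$, $c=1$, and replace $b$ by the function $e^u$. The connection is still given by \eqref{conn}. There $b$ occurs only in $\nabla_{e_3}$, and $e_1(b)=e_2(b)=0$, so \eqref{Qdeg} and \eqref{Xviii} remain valid. The curvature has constant components in the natural frame $\{e^{u/2}e_1,e_2,e^{-u/2}e_3\}$. One structure function of this frame is $\frac12e^{-u/2}$, so the soliton is not locally homogeneous.
\end{remark}

\section{Complete and compact Ricci solitons}\label{s:global}

\subsection{Geodesically complete solitons}

Completeness of left-invariant Lorentzian metrics in dimension three is studied in \cite{BM,CFZ,CF}, and several of the cases below fall within those works. We argue directly, because we must also exclude complete manifolds that are only locally isometric to an incomplete model.

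Locally homogeneous metrics are analytic. A germ of isometry from a simply connected analytic manifold into a complete one extends to a local isometry defined everywhere. The extension is an isometry if both manifolds are complete and simply connected \cite[Chapter VI, \S6]{KN}.

This gives a test for incompleteness. Suppose that a model has a natural one-form $\varphi$ and a geodesic $\gamma$ such that $\varphi(\dot\gamma)$ is unbounded on a bounded parameter interval. Then \emph{no complete manifold is locally isometric to that model}, since $\varphi\otimes\varphi$ would be a smooth tensor field on such a manifold.

Dots now denote derivatives along $\gamma$. On a Lie group, the functions $y_i=g(\dot\gamma,e_i)$ satisfy $\dot y_i=g([\dot\gamma,e_i],\dot\gamma)$, with the bracket taken in $\mathfrak g$. The metric is complete if all solutions of this system are defined on $\R$.

\subsubsection{\underline{\emph{Families iii), iv), v) and ix)}}}

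In iii) we have $\ddot u=a\dot u^2$ by \eqref{Qpw}. This excludes $a=1$, while $a=0$ gives the complete Cahen--Wallach symmetric spaces. In ix), $y_1=\theta^3(\dot\gamma)$ satisfies $\dot y_1=y_1^2$, so ix) is excluded. In v) we may assume $\ve_1=-\ve_3$. There is then a null geodesic with $y$ constant and $\dot t=e^{-pt}$, so v) is excluded. In iv) the central component of $\dot\gamma$ is constant and the other two satisfy a linear system, so iv) is complete.

\subsubsection{\underline{\emph{Families vi) and vii)}}}

In vi), $P=e^{2\zeta t}\dot z$ is constant. In vii), $P=e^{2pt}\dot u$ and $C=e^{2pt}(\dot v+F\dot u)$ are constant. In both cases $\dot t^2+V(t)$ is constant, where respectively
\[
V=\re(P^2e^{-2\zeta t}),\qquad V=e^{-2pt}\big(2PC-P^2F(t)\big).
\]

Consider first vi), or vii) with $\ve=1$ and $q\leq0$. Then $V$ is bounded on every half-line $[t_0,\infty)$. Moreover, either $V$ is bounded on $\R$, or $\limsup_{t\to-\infty}V=+\infty$, in which case $t$ is bounded below along $\gamma$. Either way $\dot t$ is bounded. The conserved quantities then bound the other components of $\dot\gamma$ on bounded intervals. These metrics are complete.

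In the rest of vii), either $\ve=-1$ and $q\leq0$, or $p,q>0$. For suitable $P$ and $C$, the function $V$ tends exponentially to $-\infty$ as $t\to-\infty$. Some geodesic therefore reaches $t=-\infty$ in finite time. If $q\neq2p$, then $dt$ is natural and the model is excluded.

If $q=2p$, we use the locally isometric group \eqref{II}. There
\[
\dot y_1=0,\qquad \dot y_2=-\ve y_1^2,\qquad \dot y_3=\ve y_1y_2 .
\]
The solutions are polynomials, so this group is complete, as is also noted in \cite{CPZ}.

\subsubsection{\underline{\emph{Family viii)}}}

From \eqref{deg} with $\delta=0$ we get
\[
\dot u=y_1,\quad \dot y_1=y_1(ay_1+cy_2),\quad \dot y_2=by_1^2,\quad \dot y_3=-y_3(ay_1+cy_2)-by_1y_2 .
\]
Hence $(y_1,y_2)=(\phi(u),\psi(u))$, where $\phi'=a\phi+c\psi$ and $\psi'=b\phi$. In particular
\[
\dot u=\phi(u),\qquad \phi''=a\phi'+bc\,\phi .
\]
If $a^2+4bc\geq0$, we can take $\phi=e^{ku}$ with $k$ real and non-zero. Then $du(\dot\gamma)$ blows up in finite time, and the model is excluded. If $a^2+4bc<0$, every solution $\phi$ has zeros on both sides of any point. So $u$, $y_1$ and $y_2$ stay bounded, and $y_3$ solves a linear equation with bounded coefficients. The metric is then complete.

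Collecting the cases, we arrive at the following.

\begin{theorem}\label{th:complete}
Up to isometry, the simply connected, geodesically complete, locally homogeneous Lorentzian Ricci solitons of dimension three are:
\begin{itemize}
\item[a)] the simply connected symmetric spaces;
\item[b)] the metrics {\rm iv)} and {\rm vi)};
\item[c)] the metrics {\rm vii)} with $\ve=1$ and $q\leq0$;
\item[d)] the metrics {\rm viii)} with $a^2+4bc<0$;
\item[e)] the group $\SL$ with the left-invariant metrics \eqref{II}.
\end{itemize}
\end{theorem}

\subsection{Compact solitons}

Let $M$ be a compact, locally homogeneous, non-Einstein soliton. Integrating the trace of \eqref{soliton} gives $\tau=3\lambda$. But $\tau-3\lambda$ equals $-\kappa$ in ii), $-4c^2$ in iv) and viii), $\ve_3(p-q)^2$ in v), and $(\zeta-\bar\zeta)^2$ in vi). Only iii), vii) and ix) remain.

For iii) we quote \cite[\S1.1]{ABZ}, which completes \cite{DZ}. The only non-flat homogeneous plane wave of dimension three with a compact model is the one with $(a,b)=(1,2)$. Up to finite covers, its compact models are quotients of the group $E(1,1)=\mathrm{Sol}$ by lattices. For this metric, \eqref{Xpw} gives the steady soliton field $X=\partial_v$. It is dual to $du$, which all isometries preserve by \eqref{Qpw}, so it is left-invariant.

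For the other cases, recall that a compact manifold with a global frame having constant structure functions is a quotient $\Gamma\backslash G$, the frame being left-invariant.

In ix), the natural frame is global on a finite cover of $M$. In vii) with $q\neq2p$ the same is true, and $\partial_t$ is a global field of divergence $2p$. Hence $p=0$, the group is $E(1,1)$, and $X=\frac q2\partial_t$ is left-invariant.

Suppose finally that $q=2p$. Develop the universal cover $\widetilde M$ into the group \eqref{II}, and pull back the algebras $\mathfrak g$ and $\mathfrak r$ of left- and right-invariant fields. The null field $e_1$ is natural, so the isotropy has dimension at most one. The Killing algebra of $\widetilde M$ is therefore $\mathfrak r\oplus\R e_1$. Deck transformations preserve its derived algebra $\mathfrak r$. They also preserve $\mathfrak g$, which consists of the vector fields commuting with $\mathfrak r$.

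The lift of the soliton field differs from $-\frac\alpha2e_2$ by a Killing field, so it lies in $\mathfrak g\oplus\mathfrak r$. Its component in $\mathfrak g$ has the form $-\frac\alpha2e_2+ke_1$ and is invariant under deck transformations. A subgroup of index at most two fixes $e_1$ as well, and hence fixes a null basis of $\mathfrak g$. So a finite cover of $M$ is again of the form $\Gamma\backslash\SL$.

Conversely, $E(1,1)$ and $\SL$ have cocompact lattices, and left-invariant soliton fields descend to the quotients. This proves our last result.

\begin{theorem}\label{th:compact}
A compact, locally homogeneous, non-Einstein Lorentzian Ricci soliton of dimension three is finitely covered by a quotient $\Gamma\backslash G$, where $G$ is $E(1,1)$ or $\SL$, with a left-invariant metric that admits a left-invariant soliton field. The local types that occur are exactly:
\begin{itemize}
\item[a)] {\rm iii)} with $(a,b)=(1,2)$ and {\rm vii)} with $p=0$, which are steady;
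\item[b)] {\rm vii)} with $q=2p$ and {\rm ix)}, which are expanding.
\end{itemize}
\end{theorem}

\end{document}
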